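\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bd}{\mathbf d}
\newcommand{\bl}{{\boldsymbol\ell}}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Shifted Grids, Airy Zeros and Positivity]{Shifted Grids, Airy Zeros and the Limits of Positivity for Pattern Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

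\begin{abstract}
We settle two of the three moment problems left open by Blitvi\'c, Kammoun and Steingr\'imsson for regular packings of consecutive permutation patterns. Their conjecture that shifted grid posets are enumerated by Stieltjes moment sequences is false for every number $m\ge3$ of levels, so their theorem for two levels is best possible. Counterexamples exist even if measures on the whole real line are allowed and any prescribed number of initial terms is discarded. The obstruction is a nonreal singularity of a limiting generating function, which we compute in terms of the Lambert $W$ function.

In the positive direction, we find the representing measure of the one unresolved sequence arising from patterns of length five. Its density is given by series over the zeros of the Airy function. It follows that every pattern of length at most five gives a Stieltjes moment sequence at every admissible overlap.
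\end{abstract}
\maketitle

\section{Introduction}

Many counting sequences in the theory of permutation patterns are known or believed to be the moments of a measure on $[0,\infty)$; see~\cite{BEGM,BS}. The evidence for such a belief is usually the positivity of many Hankel determinants, and the combinatorial features that make the property true are poorly understood.

Regular pattern packings offer a setting in which this question can be tested against structure. They were studied by Blitvi\'c, Kammoun and Steingr\'imsson in~\cite{BKS0,BKS1,BKS2}. One fixes a consecutive pattern $\pi$ and an overlap $m$, and counts the permutations covered by $j$ occurrences of $\pi$, each sharing $m$ positions with the next. The resulting number $N_\pi^m(j)$ counts the linear extensions of a poset built from $j$ copies of one chain. In~\cite{BKS2}, the sequence $(N_\pi^m(r+1))_{r\ge0}$ is shown to be a Stieltjes moment sequence for several broad families. That paper leaves three problems open, each supported by extensive computation.

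The first concerns \emph{shifted grids}, the posets that arise when the prefix and suffix of $\pi$ interlace and contain its least and greatest letters. Positivity is proved in~\cite[Theorems~7.1 and~9.1]{BKS2} for all grids with two levels and for the simplest grid with three. It is conjectured for any number of levels~\cite[Conjecture~10.5]{BKS2}. The second problem concerns the sequence
\[
\gamma_n=N_{13524}^2(n+1)=1,\ 6,\ 81,\ 1806,\ 57447,\ \ldots\qquad(n\ge0),
\]
the only one arising from a pattern of length at most five whose status was unknown. The third is the conjecture that positivity holds for every pattern at overlap one~\cite[Conjecture~10.6]{BKS2}.

In this paper we settle the first two problems. The shifted-grid conjecture fails for every $m\ge3$ (Theorem~\ref{thm:grids}). For example, at overlap three the patterns
\begin{equation}\label{eq:example}
1\,(D+2)\,(D+4)\;2\,3\cdots D\;(D+1)\,(D+3)\,(D+5)
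\end{equation}
admit no representing measure, even on $\R$, once $D$ is large enough. The case $D=1$ is $135246$, for which positivity holds. The counterexample to universal positivity in~\cite[Section~10]{BKS2} appears to be repaired by deleting one term. Here no number of deletions fixed in advance repairs the whole family. The reason is that, as one row of the grid becomes long, the rescaled counts converge to a sequence whose generating function has a singularity off the real axis.

The second problem has a positive answer. We show that $\gamma_n=\E(4X^3)^n$ for a positive random variable $X$ with an explicit density (Theorem~\ref{thm:airy}). The density involves all the zeros $z_1>z_2>\cdots$ of the Airy function, and it gives
\[
\gamma_n\sim 24\Bigl(\int_{z_1}^\infty\Ai(x)\,dx\Bigr)\,12^n\,n!\,e^{z_1(3n)^{1/3}}.
\]

Stretched exponentials of this kind were established for weighted ballot recurrences by Elvey Price, Fang and Wallner~\cite{EFW}. The recurrence for $\gamma_n$ is close to one that governs tree-child networks~\cite{FYZ}, for which precise asymptotics were obtained very recently~\cite{Pons,Airy}. In~\cite{Airy} the leading constant is found by pairing the recurrence with weights built from moments of the Airy function, a device close to our Lemma~\ref{lem:series}. The moment problem calls for an exact formula, valid from $n=0$, together with a proof of positivity. Series over Airy zeros of the type we obtain are familiar from Brownian motion with parabolic drift~\cite{Groeneboom} and from Brownian areas~\cite{Takacs,Janson}.

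The paper is organized as follows. Section~\ref{sec:prelim} recalls packings, grids and moment sequences. Section~\ref{sec:limit} computes the limit of the grid counts when a row becomes long. Section~\ref{sec:lambert} locates the nonreal singularity and disproves the shifted-grid conjecture. Section~\ref{sec:airy}, which is independent of the two preceding sections, constructs the law for $13524$. Section~\ref{sec:scope} draws the consequences and lists what remains open.

\section{Preliminaries: packings, grids and moments}\label{sec:prelim}

\subsection{Packings and shifted grids}

Let $\pi\in S_K$ and $1\le m<K$. The overlap $m$ is \emph{admissible} if the first $m$ and the last $m$ letters of $\pi$ are in the same relative order. The number $N_\pi^m(j)$ counts the permutations of length $K+(j-1)(K-m)$ that have a consecutive occurrence of $\pi$ starting at each position $1+t(K-m)$, $0\le t<j$. Each occurrence orders its positions in a chain, and $N_\pi^m(j)$ is the number of linear extensions of the poset generated by these chains~\cite[Theorem~5.3]{BKS1}.

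The shifted-grid conjecture concerns the patterns whose sorted prefix $p_1<\cdots<p_m$ and sorted suffix $s_1<\cdots<s_m$ satisfy
\[
1=p_1<s_1<p_2<s_2<\cdots<p_m<s_m=K.
\]
We need only a subfamily. Given positive integers $\bd=(d_1,\ldots,d_m)$, set $p_1=1$, $s_i=p_i+d_i$ and $p_{i+1}=s_i+1$. Take the pattern with prefix $p_1\cdots p_m$ and suffix $s_1\cdots s_m$, with the remaining letters increasing in between. Write $N_\bd(j)$ for its packing counts at overlap $m$. The pattern~\eqref{eq:example} corresponds to $\bd=(D,1,1)$.

By~\cite[Section~7.1]{BKS2}, the poset for $j$ occurrences has $m$ rows, or \emph{levels}. Row $i$ is a chain of $jd_i+1$ vertices, in which every $d_i$th vertex is marked, starting from the bottom. The marked vertices $u_{i,0}<\cdots<u_{i,j}$ of adjacent rows are related by
\begin{equation}\label{eq:grid}
u_{i,q+1}<u_{i+1,q}\qquad(1\le i<m,\ 0\le q<j).
\end{equation}
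Reversing $\bd$ replaces this poset by its dual.

\subsection{Moment sequences}

A sequence $(a_r)_{r\ge0}$ is \emph{Hamburger} if $a_r=\int x^r\,\mu(dx)$ for a positive measure $\mu$ on $\R$. It is \emph{Stieltjes} if $\mu$ can be taken on $[0,\infty)$. We use the following standard facts.

\begin{lemma}\label{lem:moments}
The class of Hamburger sequences is closed under termwise limits, termwise products, multiplication by $CB^r$ with $C,B>0$, and deletion of the first two terms. If $(a_r)$ is Hamburger and $a_r=O(B^r)$, then $\sum a_rt^r$ extends holomorphically to the upper half-plane.
\end{lemma}

\begin{proof}
A sequence is Hamburger exactly when its Hankel matrices are positive semidefinite, and this condition is preserved under limits. The other three operations correspond to multiplying independent variables, rescaling, and weighting $\mu$ by $x^2$. If $a_r=O(B^r)$, then $\mu$ is supported on $[-B,B]$, and $\int(1-tx)^{-1}\mu(dx)$ is the required extension.
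\end{proof}

\section{Shifted grids with a long row}\label{sec:limit}

When one row of a grid is much longer than the others, it acts as a deterministic boundary, and the rows on its two sides become independent. Each side is described by a volume. For positive integers $\bl=(\ell_1,\ldots,\ell_r)$ and $n\ge1$, put
\begin{equation}\label{eq:volume}
V_\bl(n)=\int\prod_{i=1}^r\prod_{k=i}^n
\frac{\bigl(y_i(k+1)-y_i(k)\bigr)^{\ell_i-1}}{(\ell_i-1)!}\,dy_i(k).
\end{equation}
Here $y_0(k)=k$ and $y_i(n+1)=n+1$, and the integral is over the region
\[
y_{i-1}(k)<y_i(k)<y_i(k+1)\qquad(1\le i\le r,\ i\le k\le n).
\]
For the empty sequence $\bl$, we set $V_\bl(n)=1$. The case of main interest is
\[
c_n=V_{(1,1)}(n),\qquad c_1=1,\quad c_2=\tfrac23,\quad\ldots
\]
Keeping only the order within each row gives $c_n\le(n+1)^{2n-1}/(n!\,(n-1)!)$, so $c_n$ grows at most exponentially.

\begin{lemma}\label{lem:wall}
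Let $m=r+3$ and $\bd=(\ell_r,\ldots,\ell_1,D,1,1)$. There are constants $C>0$, $\alpha$ and $\beta$, depending only on $\bl$, such that for each $n\ge m$,
\[
N_\bd(n+1)\sim C\,D^{\alpha n+\beta}\,V_\bl(n)\,c_n\qquad(D\to\infty).
\]
\end{lemma}

\begin{proof}
Call the row with parameter $D$ the \emph{wall}. A linear extension is obtained by inserting the other vertices into the $(n+1)D$ inner gaps of the wall and its two outer gaps. The number of vertices to be inserted does not depend on $D$.

In the $i$th row above the wall, give the $q$th marked vertex the label $(i,k)$ with $k=q+i$. The marked vertices of the wall itself are labelled $(0,k)$, $0\le k\le n+1$. Relation~\eqref{eq:grid} then reads $(i-1,k)<(i,k)$. The vertices at or above some $(i,n+1)$, $i\ge1$, must lie in the top gap. They form an up-set whose isomorphism type does not depend on $n$. Dually, a down-set that does not depend on $n$ must lie in the bottom gap. Let $C$ be the product of the numbers of linear extensions of these two posets. Call the other vertices outside the wall \emph{free}. Their number is
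\[
f=2n-1+\sum_{i=1}^r\ell_i(n+1-i),
\]
which is an affine function of $n$.

There are $O(D^{f-1})$ extensions in which a free vertex lies in an outer gap or two free vertices share a gap. Every other extension is specified by orders on the two outer gaps and by an order-respecting assignment of distinct inner gaps to the free vertices. After the gap numbers are divided by $D$, these assignments form a Riemann sum for the volume of a polytope. All relations between the two sides pass through the wall, so this polytope is a product of two factors. In the upper factor, let $y_i(k)$ be the coordinate of $(i,k)$. Its volume is $c_n$. The same description applies to the lower factor after dualizing, and integrating out its unmarked vertices gives $V_\bl(n)$.
\end{proof}

The factor $V_\bl(n)$ can be simplified by lengthening its rows one at a time.

\begin{lemma}\label{lem:peel}
Fix $\ell_2,\ldots,\ell_r$ and $n>r\ge1$. As $\ell\to\infty$,
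\[
V_{(\ell,\ell_2,\ldots,\ell_r)}(n)\sim
\frac{(e/\ell)^{\ell n}}{\sqrt{2\pi\ell}}\;n^{-3/2}\,V_{(\ell_2,\ldots,\ell_r)}(n-1).
\]
\end{lemma}

\begin{proof}
Let $\delta_1,\ldots,\delta_n$ be the increments of the first row, read from the top. Then $V_{(\ell)}(n)$ is the integral of $\prod_i\delta_i^{\ell-1}/(\ell-1)!$ over the region where all $\delta_i>0$ and $\delta_1+\cdots+\delta_k<k$ for $k\le n$.

For a random walk $(S_n)$ with a continuous step distribution, the Spitzer--Baxter identity~\cite[Section~XVIII.3]{Feller} states that
\[
1+\sum_{n\ge1}t^n\,\E\bigl[e^{S_n};\,S_1,\ldots,S_n<0\bigr]
=\exp\Bigl(\sum_{n\ge1}\frac{t^n}{n}\,\E\bigl[e^{S_n};\,S_n<0\bigr]\Bigr).
\]
Take steps distributed as $G-1$, where $G$ is a gamma variable of shape $\ell$ and rate one. Replacing $t$ by $et$ gives
\[
1+\sum_{n\ge1}V_{(\ell)}(n)\,t^n=\exp\Bigl(\sum_{n\ge1}\frac{n^{\ell n}}{(\ell n)!}\,\frac{t^n}{n}\Bigr).
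\]
By Stirling's formula, $n^{\ell n}/(\ell n)!\sim(e/\ell)^{\ell n}(2\pi\ell n)^{-1/2}$. Hence the linear term of the exponential dominates each coefficient, which proves the case $r=1$.

On the closure of the region above, $\prod_i\delta_i$ is maximal only at $\delta=(1,\ldots,1)$, by the inequality of arithmetic and geometric means. The normalized weight of the first row therefore concentrates at $y_1(k)=k$. The integral over the remaining rows is a bounded continuous function of the first row. Its value at this point is $V_{(\ell_2,\ldots,\ell_r)}(n-1)$.
\end{proof}

\section{Failure of positivity with three or more levels}\label{sec:lambert}

\subsection{The generating function of the limit}

Let $T(u)=-W_0(-u)$ be the tree function, so that $Te^{-T}=u$. We recall its mapping properties from~\cite[Section~4]{Corless}. It is a conformal bijection
\[
T:\C\setminus[1/e,\infty)\longrightarrow\Omega=\{x+iy:\ |y|<\pi,\ x<y\cot y\},
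\]
where $y\cot y$ is read as $1$ at $y=0$. It grows logarithmically at infinity. For $s>1/e$, its boundary value $T_+(s)$ from above has $0<\Im T_+(s)<\pi$. Put
\[
\rho(s)=\frac1\pi\Im T_+(s),\qquad\theta(s)=2\Re T_+(s).
\]
Write $T(u)=\sum_{k\ge1}\tau_ku^k$ and $T(u)^2=\sum_{k\ge1}\sigma_ku^k$. Cauchy's formula gives
\begin{equation}\label{eq:tau-sigma}
\tau_k=\int_{1/e}^\infty\frac{\rho(s)}{s^{k+1}}\,ds,\qquad
\sigma_k=\int_{1/e}^\infty\frac{\theta(s)\rho(s)}{s^{k+1}}\,ds\qquad(k\ge1).
\end{equation}
Throughout this section,
\[
u=\zeta e^{-\zeta},\qquad\tu=-\zeta e^{\zeta},\qquad t=u\tu=-\zeta^2.
\]
For small $\zeta$ we have $T(u)=\zeta$ and $T(\tu)=-\zeta$.

\begin{proposition}\label{prop:gf}
Let $C(t)=\sum_{n\ge1}c_nt^{n+1}$. For small $\zeta$,
\begin{equation}\label{eq:gf}
C(t)=-\zeta^3+\int_{1/e}^\infty\bigl(T(t/s)-\zeta\bigr)\bigl(T(t/s)+\zeta-\theta(s)\bigr)\,
\frac{\tu\,\rho(s)}{s(s-\tu)}\,ds.
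\end{equation}
\end{proposition}

\begin{proof}
We first separate the two rows by a determinant, in the manner of Karlin and McGregor~\cite{KM}. We then evaluate the resulting pairing by residues and sum the series.

\medskip\noindent\emph{(1) From two rows to one.}
In~\eqref{eq:volume}, set $Y_k=n+1-y_1(n+1-k)$ and $Z_k=n+1-y_2(n+1-k)$. Then $c_n$ is the volume of the region
\[
0<Y_1<\cdots<Y_n,\qquad0=Z_0<Z_1<\cdots<Z_{n-1},\qquad Y_k<k,\qquad Z_k<Y_k.
\]
Let $f_1$ be the point mass at $0$, and let $g_1$ be Lebesgue measure on $(0,1)$. Let $f_{k+1}$ have density $y\mapsto f_k([0,y))$ on $(0,k+1)$, and define $g_{k+1}$ likewise. After the earlier variables are integrated out, the pair $(Z_{k-1},Y_k)$ carries the measure
\[
f_k(dZ)\,g_k(dY)-g_k(dZ)\,f_k(dY)\qquad\text{on }\{Z<Y\}.
\]
This is clear for $k=1$. For the inductive step, the mass of $\{Z<Z'\le Y<Y'\}$ under this measure is $f_k([0,Z'))g_k([0,Y'))-g_k([0,Z'))f_k([0,Y'))$. Consequently,
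\begin{equation}\label{eq:sgn}
c_n=\iint\sgn(Y-Z)\,f_n(dZ)\,g_n(dY).
\end{equation}

The transforms $F_n(\zeta)=\int e^{\zeta(n-Z)}f_n(dZ)$ and $G_n(\zeta)=\int e^{\zeta(n-Y)}g_n(dY)$ are entire. Both satisfy $\Phi_{n+1}(\zeta)=(e^\zeta\Phi_n(\zeta)-\Phi_n(0))/\zeta$, or equivalently
\[
\zeta u^{n+1}\Phi_{n+1}(\zeta)=\zeta u^n\Phi_n(\zeta)-\Phi_n(0)\,u^{n+1}.
\]
We claim that
\begin{equation}\label{eq:FG}
\zeta u^nF_n(\zeta)=\zeta^2-\sum_{k=1}^n\sigma_ku^k,\qquad
\zeta u^nG_n(\zeta)=\zeta-\sum_{k=1}^n\tau_ku^k.
\end{equation}
Both identities hold for $n=1$. If they hold for $n$, then expanding at $\zeta=0$ gives $F_n(0)=\sigma_{n+1}$ and $G_n(0)=\tau_{n+1}$, and they follow for $n+1$.

\medskip\noindent\emph{(2) Evaluating the pairing.}
The principal value of $\frac1{\pi i}\int_{i\R}e^{\zeta x}\,d\zeta/\zeta$ is $\sgn x$, and its truncations are uniformly bounded. Thus~\eqref{eq:sgn} becomes
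\[
c_n=\frac1{2\pi i}\Bigl(\int_{\Re\zeta=1}+\int_{\Re\zeta=-1}\Bigr)F_n(\zeta)\,G_n(-\zeta)\,\frac{d\zeta}\zeta .
\]
Put $\alpha_0=\zeta^2$ and $\beta_0=-\zeta$, and put $\alpha_k=-\sigma_k$ and $\beta_k=-\tau_k$ for $k\ge1$. By~\eqref{eq:FG}, the integrand is
\[
-\zeta^{-3}t^{-n}\sum_{0\le k,l\le n}\alpha_k\beta_l\,u^k\tu^l .
\]
The $(k,l)$ term is a multiple of $\zeta^{-p}e^{(l-k)\zeta}$ with $p\ge2$. Closing the contours shows that it contributes $\sgn(l-k)$ times its residue at zero. Hence
\begin{equation}\label{eq:coefficient}
c_n=(-1)^{n+1}[\zeta^{2n+2}]\sum_{0\le k,l\le n}\sgn(l-k)\,\alpha_k\beta_l\,u^k\tu^l.
\end{equation}

The restriction $k,l\le n$ can be removed. Indeed, $\sum_{k\ge0}\alpha_ku^k=\sum_{l\ge0}\beta_l\tu^l=0$ near $\zeta=0$. The terms with $k\le n<l$ therefore cancel those with $l\le n<k$, and the terms with $k,l>n$ sum to $O(\zeta^{2n+3})$. In the unrestricted sum, the terms with $k=0$ contribute $\zeta^3$ and those with $l=0$ contribute $-\zeta^3$. It follows that $C(t)$ is the even part, in $\zeta$, of
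\[
\sum_{k,l\ge1}\sgn(l-k)\,\sigma_k\tau_l\,u^k\tu^l .
\]

\medskip\noindent\emph{(3) Summing the series.}
Changing the sign of $\zeta$ exchanges $u$ and $\tu$. With $\kappa_{k,l}=\sigma_k\tau_l-\tau_k\sigma_l$, we obtain
\[
C(t)=\frac12\sum_{k,l\ge1}\sgn(l-k)\,\kappa_{k,l}\,u^k\tu^l .
\]
Now $\kappa_{k,k}=0$ and $\sum\kappa_{k,l}u^k\tu^l=T(u)^2T(\tu)-T(u)T(\tu)^2=-2\zeta^3$. Using~\eqref{eq:tau-sigma} for the index $l$, we find
\[
C(t)=\zeta^3+\sum_{l>k\ge1}\kappa_{k,l}\,t^k\tu^{\,l-k}
=\zeta^3+\int_{1/e}^\infty\bigl(T(t/s)^2-\theta(s)T(t/s)\bigr)\frac{\tu\,\rho(s)}{s(s-\tu)}\,ds .
\]
Also by~\eqref{eq:tau-sigma},
\[
\int_{1/e}^\infty\bigl(\zeta^2-\theta(s)\zeta\bigr)\frac{\tu\,\rho(s)}{s(s-\tu)}\,ds=\zeta^2T(\tu)-\zeta T(\tu)^2=-2\zeta^3 .
\]
Subtracting this identity from the preceding one gives~\eqref{eq:gf}.
\end{proof}

\subsection{A singularity off the real axis}

\begin{proposition}\label{prop:singular}
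The series $C(t)$ has no holomorphic extension to the upper half-plane.
\end{proposition}

\begin{proof}
We continue the right-hand side of~\eqref{eq:gf} in the half-strip
\[
Q=\{\zeta=x+iy:\ x<0,\ 0<y<3\pi\}.
\]
There $\Im t=-2xy>0$, so $T(t/s)$ is holomorphic in $\zeta$ for every $s\ge1/e$. The integrand is $O(s^{-2}\log s)$ as $s\to\infty$, locally uniformly in $\zeta$. The integral is therefore holomorphic wherever $\tu\notin[1/e,\infty)$.

The number $\tu=-\zeta e^\zeta$ is positive exactly when $x=-y\cot y$ and $\sin y>0$. In $Q$ this requires $0<y<\pi/2$ or $2\pi<y<5\pi/2$. On these two curves,
\[
\tu=\frac y{\sin y}\,e^{-y\cot y},\qquad
\frac d{dy}\log\tu=\frac{(1-y\cot y)^2+y^2}{y}>0 .
\]
Along the first curve $\tu$ increases from $1/e$, and along the second it increases from $0$ to $5\pi/2$. The exceptional set thus consists of two arcs. The arc $\Gamma_0$ is given by $0<y<\pi/2$. The arc $\Gamma_1$ is given by $y_1\le y<5\pi/2$, for some $y_1\in(2\pi,5\pi/2)$.

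The arc $\Gamma_0$ lies in $\Omega$. For $\zeta\in\Omega\cap Q$ we have $\zeta=T(u)=T(t/\tu)$, so the factor $T(t/s)-\zeta$ cancels the pole at $s=\tu$. Hence the right-hand side of~\eqref{eq:gf} is holomorphic across $\Gamma_0$. It is therefore holomorphic on $Q\setminus\Gamma_1$. This set is connected, since $\Gamma_1$ is a slit that meets the boundary of $Q$ at only one end.

Suppose that $C$ extends to the upper half-plane. By the identity theorem, the right-hand side of~\eqref{eq:gf} equals $C(-\zeta^2)$ on $Q\setminus\Gamma_1$, and so has no jump across $\Gamma_1$. Near an interior point of $\Gamma_1$, the map $\zeta\mapsto\tu$ is conformal and sends $\Gamma_1$ into $(1/e,\infty)$. By the Sokhotski--Plemelj formula, the jump at that point is
\[
\pm2\pi i\,\rho(\tu)\,\bigl(T(u)-\zeta\bigr)\bigl(T(u)+\zeta-\theta(\tu)\bigr).
\]
Here $\rho(\tu)>0$, the number $\theta(\tu)$ is real, $|\Im T(u)|<\pi$, and $\Im\zeta>2\pi$. No factor vanishes, which is a contradiction.
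\end{proof}

\begin{remark}
The free end of $\Gamma_1$ is $\zeta=W_1(-1/e)\approx-3.09+7.46i$, which corresponds to $t\approx46+46i$. This point lies far outside the disc of convergence of $C$. That may explain why numerical tests did not reveal the obstruction.
\end{remark}

\subsection{The counterexamples}

\begin{theorem}\label{thm:grids}
For every $m\ge3$ and every $q\ge1$, there are infinitely many $\bd=(d_1,\ldots,d_m)$ for which $(N_\bd(q+r))_{r\ge0}$ is not a Hamburger moment sequence. For $m=3$, this is the case for $\bd=(D,1,1)$ whenever $D$ is sufficiently large in terms of $q$. In particular, \cite[Conjecture~10.5]{BKS2} is false for every $m\ge3$.
\end{theorem}

\begin{proof}
Suppose that one of the assertions fails. Then for every $\bl=(\ell_1,\ldots,\ell_{m-3})$ there are arbitrarily large $D$ for which $\bd=(\ell_{m-3},\ldots,\ell_1,D,1,1)$ gives a Hamburger sequence $(N_\bd(q+r))_{r\ge0}$. By Lemma~\ref{lem:moments}, we may delete $2m$ further terms. Thus $(N_\bd(n+1))_{n\ge n_0}$ is Hamburger, where $n_0=q+2m-1$.

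Rescale and let $D\to\infty$. By Lemmas~\ref{lem:moments} and~\ref{lem:wall}, the sequence $(V_\bl(n)c_n)_{n\ge n_0}$ is Hamburger for every $\bl$. Next let $\ell_1,\ell_2,\ldots,\ell_{m-3}$ tend to infinity in turn, rescaling each time as in Lemma~\ref{lem:peel}. We conclude that
\[
c_n\prod_{i=0}^{m-4}(n-i)^{-3/2}\qquad(n\ge n_0)
\]
is Hamburger. The product is empty when $m=3$.

Each sequence $(n-i)^{-1/2}=\pi^{-1/2}\int_0^\infty e^{-(n-i)x}x^{-1/2}\,dx$, $n\ge n_0$, is Hamburger. Hence so is $c_n\prod_i(n-i)^{-2}$. This sequence grows at most exponentially, so the series
\[
\sum_{n\ge n_0}c_n\,t^n\prod_{i=0}^{m-4}(n-i)^{-2}
\]
extends holomorphically to the upper half-plane. Apply the operator $\prod_i(t\frac d{dt}-i)^2$, multiply by $t$, and add a polynomial. This extends $C(t)$ to the upper half-plane, contrary to Proposition~\ref{prop:singular}.
\end{proof}

\section{An Airy law for $13524$ at $m=2$}\label{sec:airy}

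The notation of this section is independent of Sections~\ref{sec:limit} and~\ref{sec:lambert}. Let $0>z_1>z_2>\cdots$ be the zeros of $\Ai$. For $s>0$, put
\[
w_k=\int_{z_k}^\infty\Ai(x)\,dx,\qquad
J(s)=\sum_{k\ge1}w_k\,e^{z_ks},\qquad
M(s)=\sum_{k\ge1}\frac{w_k}{\Ai'(z_k)}\,e^{z_ks}.
\]

\begin{theorem}\label{thm:airy}
The function
\begin{equation}\label{eq:density}
\varrho(\tau)=24\,\tau^4e^{-2\tau^3/3}\Bigl(M(2\tau)+\int_{-\infty}^\tau e^{t^3/3}J(2\tau-t)\,dt\Bigr)
\end{equation}
is a strictly positive probability density on $(0,\infty)$. If $X$ has this density, then
\[
\gamma_n=N_{13524}^2(n+1)=\E(4X^3)^n\qquad(n\ge0).
\]
\end{theorem}

We start from the recurrence in~\cite[Proposition~10.3]{BKS2}. It states that $\gamma_n=\sum_{k=0}^na_{n,k}$, where $a_{0,0}=1$ and
\[
a_{n,k}=a_{n,k-1}+(2n+k+1)\,a_{n-1,k}\qquad(n\ge1,\ 0\le k\le n).
\]
Entries outside $0\le k\le n$ are zero. In terms of $b_n(h)=a_{n,n-h}$, the recurrence reads
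\begin{equation}\label{eq:b}
b_n(h)-b_n(h+1)=(3n-h+1)\,b_{n-1}(h-1)\qquad(n\ge1,\ h\ge0).
\end{equation}

The proof first treats the diagonal $R_n=b_n(0)=1,3,33,666,\ldots$. We identify these numbers as the coefficients of an asymptotic series for an explicit meromorphic function. A Liouville argument then expands that function over the Airy zeros. A second Liouville argument, in the spirit of the kernel method, passes from the diagonal to the row sums.

\subsection{Airy functions and positivity}

We use standard properties of $\Ai$ from~\cite[Chapter~9]{DLMF}. It satisfies $\Ai''(x)=x\Ai(x)$ and $|\Ai|<1$ on $\R$, with $\int_0^\infty\Ai=1/3$ and $\int_\R\Ai=1$. Its zeros are real and simple, with $z_1<-2$ and $|z_k|\sim(3\pi k/2)^{2/3}$. Hence
\begin{equation}\label{eq:trace}
\sum_ke^{z_ks}=O(s^{-3/2})\qquad\text{uniformly for }s>0 .
\end{equation}
Define
\[
A_p(\sigma)=\int_0^\infty\frac{x^{p-1}}{(p-1)!}\Ai(\sigma+x)\,dx,\qquad
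H(\sigma)=\int_0^\infty e^{\sigma t-t^3/3}\,dt .
\]
Thus $w_k=A_1(z_k)$ and $H''=\sigma H+1$. On every ray with $|\arg\sigma|<\pi$,
\begin{equation}\label{eq:airy-asymptotics}
\Ai(\sigma)\sim\frac{e^{-\frac23\sigma^{3/2}}}{2\sqrt\pi\,\sigma^{1/4}},\qquad
\Ai'(\sigma)\sim-\sigma^{1/2}\Ai(\sigma),\qquad
A_1(\sigma)\sim\sigma^{-1/2}\Ai(\sigma).
\end{equation}
Since its zeros are real, $\Ai$ is log-concave on $[0,\infty)$. In particular, for large real $\sigma$,
\begin{equation}\label{eq:logconcave}
\Ai(\sigma+x)\le\Ai(\sigma)\,e^{-x\sqrt\sigma/2}\quad(x\ge0),\qquad
A_p(\sigma)\sim\sigma^{-p/2}\Ai(\sigma)\quad(\sigma\to\infty).
\end{equation}

The function $A_1-\Ai'H+\Ai H'$ has derivative zero and tends to $1$ at $-\infty$. Therefore
\begin{equation}\label{eq:wk}
w_k=1+\Ai'(z_k)H(z_k).
\end{equation}
Finally, $\Ai'(z_k)^2=\int_{z_k}^\infty\Ai^2$, so $1/|\Ai'(z_k)|$ is bounded. The functions
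\[
\phi_k(x)=\Ai(x+z_k)/\Ai'(z_k)
\]
form an orthonormal eigenbasis for the operator $-d^2/dx^2+x$ on $(0,\infty)$ with the Dirichlet condition. The eigenvalues are $-z_k$.

\begin{lemma}\label{lem:positive}
We have $0<w_k<2$ for all $k$, and $M(s)\ge0$ for all $s>0$.
\end{lemma}

\begin{proof}
We have $0<H(z_k)<1/|z_k|$ and $\Ai'(z_k)^2\le|z_k|+1/3<z_k^2$. The first assertion follows from~\eqref{eq:wk}.

The heat kernel $\sum_ke^{z_ks}\phi_k(x)\phi_k(y)$ is nonnegative, by the Feynman--Kac formula, and vanishes at $x=0$. Its $x$-derivative at $x=0$, which is $\sum_ke^{z_ks}\phi_k(y)$, is therefore nonnegative. Integrating over $y>0$ gives $M(s)\ge0$. The termwise operations are justified because $\|\phi_k\|_1$ and $\sup_{[0,1]}|\phi_k'|$ grow at most polynomially in $k$.
\end{proof}

Up to normalization, $M$ is Tak\'acs's series for the Laplace transform of the area of a Brownian meander~\cite{Takacs,Janson}.

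\subsection{The diagonal}

Consider the meromorphic function
\[
\Xi(\sigma)=\Ai(\sigma)+\frac{\Ai'(\sigma)}{\Ai(\sigma)}\,A_1(\sigma).
\]

\begin{lemma}\label{lem:series}
For each $p\ge0$, as $\sigma\to+\infty$,
\[
\Xi(\sigma)=\frac12\sum_{n<p}\frac{R_n}{4^n}\,A_{3n+3}(\sigma)+O\bigl(A_{3p+3}(\sigma)\bigr).
\]
\end{lemma}

\begin{proof}
Let $U_{-1}=1$ and, for $n\ge0$,
\[
U_n(y,z)=\sum_{h=0}^nb_n(h)\,\frac{y^{3n+2-h}}{(3n+2-h)!}\,\frac{z^{h+1}}{(h+1)!}.
\]
Write $\mathcal L=\partial_y\partial_z-\partial_z^2$. Then $\mathcal LU_n=yU_{n-1}$ for $n\ge0$, by~\eqref{eq:b} when $n\ge1$ and directly when $n=0$. Moreover, $U_n$ vanishes on both axes, and $\partial_zU_n(y,0)=R_ny^{3n+2}/(3n+2)!$.

The function $\Theta(y,z)=\Ai(\sigma+z)\Ai(\sigma+2y+z)$ satisfies $\mathcal L\Theta=2y\Theta$. Put $I_n=\iint_{y,z>0}yU_n\Theta\,dy\,dz$. Integrating $\Theta\,\mathcal LU_n$ by parts twice gives
\[
I_{n-1}=2I_n+\int_0^\infty\Theta(y,0)\,\partial_zU_n(y,0)\,dy
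=2I_n+\frac{R_n}{2^{3n+3}}\Ai(\sigma)A_{3n+3}(\sigma).
\]
Since $A_2(x)=-\Ai'(x)-xA_1(x)$, the initial term is
\[
I_{-1}=\frac14\int_\sigma^\infty\Ai(x)A_2(x)\,dx
=\frac14\bigl(\Ai(\sigma)^2+\Ai'(\sigma)A_1(\sigma)\bigr)=\frac14\Ai(\sigma)\,\Xi(\sigma).
\]
Iterate $p$ times. The polynomial $yU_{p-1}$ is homogeneous of degree $3p+1$, so~\eqref{eq:logconcave} gives $I_{p-1}=O(\Ai(\sigma)^2\sigma^{-(3p+3)/2})$. This is the required remainder.
\end{proof}

\begin{proposition}\label{prop:diagonal}
For $n\ge0$, we have $R_n=6\cdot4^n\mu_n$, where
\[
\mu_n=\int_0^\infty\tau^{3n+2}e^{-\tau^3/3}J(\tau)\,d\tau .
\]
\end{proposition}

\begin{proof}
We construct a function $\Xi^*$ whose asymptotic series has coefficients $3\mu_n$, and then show that $\Xi^*=\Xi$.

\medskip\noindent\emph{(1) The candidate.}
Let $\omega=e^{2\pi i/3}$. For $x\ge0$ and $\sigma>0$, put
\[
\Phi(x)=3\sum_{n\ge0}\mu_n\frac{x^{3n+2}}{(3n+2)!}=\sum_kw_k\sum_{l=0}^2\omega^lH(z_k+\omega^lx),
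\qquad
\Xi^*(\sigma)=\int_0^\infty\Ai(\sigma+x)\Phi(x)\,dx .
\]
Each inner sum over $l$ is nonnegative, so we may integrate one $k$ at a time.

The functions $f(x)=\Ai(\sigma+x)$ and $g(x)=H(z_k+\omega^lx)$ satisfy $f''=(\sigma+x)f$ and $g''=(\omega^{2l}z_k+x)g+\omega^{2l}$. Their Wronskian tends to zero at infinity, because $z_k<\sigma$. Integrating $f''g-fg''$ gives
\begin{equation}\label{eq:wronskian}
\omega^l\int_0^\infty fg\,dx=
\frac{A_1(\sigma)-\omega^lH(z_k)\Ai'(\sigma)+\omega^{2l}H'(z_k)\Ai(\sigma)}{\sigma-\omega^{2l}z_k}.
\end{equation}
Summing over $l$ and $k$, we obtain $\Xi^*=X_0A_1+X_1\Ai+X_2\Ai'$, where
\[
X_0=3\sigma^2\sum_k\frac{w_k}{\sigma^3-z_k^3},\qquad
X_1=3\sum_k\frac{w_kz_k^2H'(z_k)}{\sigma^3-z_k^3},\qquad
X_2=-3\sigma\sum_k\frac{w_kz_kH(z_k)}{\sigma^3-z_k^3}.
\]
The numerators in these sums are bounded. Hence $\Xi^*$ is finite for $\sigma>0$ and extends meromorphically to $\C$.

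For each $p\ge0$,
\begin{equation}\label{eq:star-series}
\Xi^*(\sigma)=3\sum_{n<p}\mu_nA_{3n+3}(\sigma)+O\bigl(A_{3p+3}(\sigma)\bigr)\qquad(\sigma\to+\infty).
\end{equation}
Indeed, the Taylor remainder of $\Phi$ is $O(x^{3p+2})$ on $[0,1]$ and lies between $0$ and $\Phi$ everywhere. For $x,\sigma\ge1$, log-concavity gives $\Ai(\sigma+x)\le\Ai(\sigma+1)\Ai(1+x)/\Ai(2)$. The range $x\ge1$ thus contributes $O(\Ai(\sigma+1))$, which is negligible by~\eqref{eq:logconcave}.

\medskip\noindent\emph{(2) The difference is entire.}
Let $\Delta=\Xi-\Xi^*$. For $l=1,2$, the function $g$ is bounded, so~\eqref{eq:wronskian} is entire in $\sigma$. For $l=0$, it has a simple pole at $z_k$ with residue $1$, by~\eqref{eq:wk}. Thus $\Xi^*$ has the same poles and residues as $\Xi$, and $\Delta$ is entire.

The product $\Delta(\sigma)\Ai(\sigma)\prod_k(1-\sigma^3/z_k^3)$ is entire of finite order, by the formulas above. An entire quotient of entire functions of finite order has finite order, so $\Delta$ has finite order.

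Call a ray from the origin \emph{regular} if $\arg\sigma\notin\{\pm\pi/3,\pi\}$. On a regular ray, $\sum_k|\sigma^3-z_k^3|^{-1}=O(|\sigma|^{-3/2})$. Together with~\eqref{eq:airy-asymptotics}, this gives
\begin{equation}\label{eq:ray}
X_0=O(|\sigma|^{1/2}),\qquad\Delta(\sigma)=O(|\Ai(\sigma)|).
\end{equation}
By the Phragm\'en--Lindel\"of principle, an entire function of finite order that is $O(|\sigma|^c)$ on each regular ray is a polynomial of degree at most $c$. We apply this three times.

\medskip\noindent\emph{(3) The difference vanishes.}
For $l=0,1,2$, put $y_l(\sigma)=A_1(\omega^l\sigma)$ and $\Delta_l(\sigma)=\omega^l\Delta(\omega^l\sigma)$. Each $y_l'$ solves the Airy equation. The connection formula $\sum_l\omega^l\Ai(\omega^l\sigma)=0$ gives $\sum_ly_l'=0$, and so $\sum_ly_l=3A_1(0)=1$. With $\eta_l=y_l''/y_l'$, we have
\[
\omega^l\,\Xi(\omega^l\sigma)=-y_l'+y_l\eta_l,\qquad
\omega^l\,\Xi^*(\omega^l\sigma)=X_0y_l-X_1y_l'-X_2y_l''.
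\]
Therefore
\[
\Sigma:=\Delta_0+\Delta_1+\Delta_2=y_0\eta_0+(1-y_0)\eta_2+y_1(\eta_1-\eta_2)-X_0 .
\]
Consider a ray with $|\arg\sigma|<\pi/3$. There $y_0\to0$ and $\eta_l=O(|\sigma|^{1/2})$. Also, $\eta_1-\eta_2$ is a constant Wronskian divided by $y_1'y_2'$. Since $y_1/y_1'$ is bounded and $|y_2'|\to\infty$, we get $\Sigma=O(|\sigma|^{1/2})$. The relation $\Sigma(\omega\sigma)=\omega^{-1}\Sigma(\sigma)$ extends this bound to all regular rays. Thus $\Sigma$ is constant, and the same relation forces $\Sigma=0$.

Next let $\Lambda=\Delta_0y_1'-\Delta_1y_0'$. Since $\sum_l\Delta_l=\sum_ly_l'=0$, we also have $\Lambda=\Delta_1y_2'-\Delta_2y_1'$. It follows that $|\Lambda(\omega\sigma)|=|\Lambda(\sigma)|$. On a ray with $|\arg\sigma|<\pi/3$, the estimates~\eqref{eq:ray} and~\eqref{eq:airy-asymptotics} give
\[
\Lambda=O\bigl(|\Ai(\sigma)\Ai(\omega\sigma)|\bigr)=O(|\sigma|^{-1/2}).
\]
Hence $\Lambda=0$.

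The functions $y_0'$ and $y_1'$ have no common zero, so $\Lambda=0$ shows that $\Delta/\Ai$ is entire. It has finite order and is bounded on regular rays by~\eqref{eq:ray}, so it is constant. It tends to zero as $\sigma\to+\infty$, by Lemma~\ref{lem:series} and~\eqref{eq:star-series} with $p=0$. Thus $\Xi=\Xi^*$.

By~\eqref{eq:logconcave}, the functions $A_{3n+3}$ form an asymptotic scale. Comparing Lemma~\ref{lem:series} with~\eqref{eq:star-series} gives $R_n/(2\cdot4^n)=3\mu_n$.
\end{proof}

\subsection{From the diagonal to the row sums}

\begin{proof}[Proof of Theorem~\ref{thm:airy}]
Let $P_n(r)=\sum_hb_n(h)\,r^{h-3n-3}$, so that $\gamma_n=P_n(1)$. By~\eqref{eq:b},
\begin{equation}\label{eq:P}
(r-1)P_n(r)+R_n\,r^{-3n-3}=-P_{n-1}'(r)\qquad(n\ge1).
\end{equation}
We construct a second solution of~\eqref{eq:P} in integral form and prove that the two agree.

\medskip\noindent\emph{(1) A second solution.}
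The entire function $L_k(\kappa)=\int_0^\infty e^{-\kappa x}\phi_k(x)\,dx$ satisfies $L_k'=(z_k-\kappa^2)L_k+1$. Hence
\begin{equation}\label{eq:L}
L_k(\kappa)=e^{z_k\kappa-\kappa^3/3}\Bigl(\frac{w_k}{\Ai'(z_k)}+\int_0^\kappa e^{t^3/3-z_kt}\,dt\Bigr).
\end{equation}
Put
\[
E_k(\tau,v)=e^{z_k\tau-\tau^3/3}L_k(v\tau),\qquad
G_n(v)=\sum_kw_k\int_0^\infty\tau^{3n+4}E_k(\tau,v)\,d\tau .
\]
For $\Re v>0$, the Cauchy--Schwarz inequality gives $|L_k(v\tau)|\le(2\tau\Re v)^{-1/2}$. For any $v$, integrating along a segment in~\eqref{eq:L} gives
\begin{equation}\label{eq:E-bound}
|E_k(\tau,v)|\le C(1+|v|\tau)\,e^{\varepsilon z_k\tau-\varepsilon'\tau^3/3},
\end{equation}
where $C$ is an absolute constant, $\varepsilon=\min(1,1+\Re v)$ and $\varepsilon'=\min(1,1+\Re v^3)$. By~\eqref{eq:trace}, the series for $G_n$ converges absolutely and locally uniformly on
\[
\{\Re v>0\}\cup\{\Re v>-1,\ \Re v^3>-1\}.
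\]
This open set contains the closed unit disc except for the point $-1$. The function
\[
Q_n(r)=24\cdot4^n\,r^{-3n-5}\,G_n(2/r-1)
\]
is therefore holomorphic in a neighborhood of the half-plane $\Re r\ge1$.

The differential equation for $L_k$ gives
\[
\tau\,\partial_\tau E_k-(1+v)\,\partial_vE_k=-(1-v^2)\tau^3E_k-\tau e^{z_k\tau-\tau^3/3}.
\]
Multiply by $w_k\tau^{3n+1}$, integrate over $\tau$, and sum over $k$. For $n\ge1$ and $v$ near $1$, the result is
\[
(3n+2)G_{n-1}+(1+v)G_{n-1}'=(1-v^2)G_n+\mu_n .
\]
With $v=2/r-1$, we have $1+v=2/r$ and $1-v^2=4(r-1)/r^2$. By Proposition~\ref{prop:diagonal}, the last identity says that $Q_n$ satisfies~\eqref{eq:P} near $r=1$.

\medskip\noindent\emph{(2) The two solutions agree.}
The differences $D_n=Q_n-P_n$ are holomorphic at $r=1$ and satisfy $(r-1)D_n=-D_{n-1}'$. If the Taylor series of $D_0$ at $r=1$ had a nonzero term of odd degree $2i+1$, then $D_{i+1}$ would have a pole there. Hence $D_0(r)=D_0(2-r)$ near $r=1$. This identity persists along the line $\Re r=1$, so it extends $D_0$ to an entire function.

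For $\Re r\ge1$ we have $|v|\le1$, $\varepsilon'\ge0$ and $\varepsilon\ge|r|^{-2}$. Thus~\eqref{eq:E-bound} gives $G_0=O(\varepsilon^{-6})=O(|r|^{12})$. By Liouville's theorem, $D_0$ is a polynomial.

For real $r>2$ we have $\varepsilon'\ge\varepsilon=2/r$. By~\eqref{eq:trace} and~\eqref{eq:E-bound},
\[
G_0=O\Bigl(\int_0^\infty\tau^4(1+\tau)(\varepsilon\tau)^{-3/2}e^{-\varepsilon\tau^3/3}\,d\tau\Bigr)=O(r^3).
\]
So $Q_0(r)\to0$ as $r\to+\infty$, and the same holds for $P_0(r)=r^{-3}$. Therefore $D_0=0$, and then $D_n=0$ for all $n$. At $r=1$ this gives
\begin{equation}\label{eq:gamma-integral}
\gamma_n=24\int_0^\infty(4\tau^3)^n\,\tau^4\sum_kw_kE_k(\tau,1)\,d\tau .
\end{equation}

\medskip\noindent\emph{(3) The density.}
By~\eqref{eq:wk},
\[
\frac{w_k}{\Ai'(z_k)}=\frac1{\Ai'(z_k)}+\int_{-\infty}^0e^{t^3/3-z_kt}\,dt .
\]
Substituting this into~\eqref{eq:L}, we obtain
\[
E_k(\tau,1)=e^{-2\tau^3/3}\Bigl(\frac{e^{2z_k\tau}}{\Ai'(z_k)}+\int_{-\infty}^\tau e^{t^3/3}e^{z_k(2\tau-t)}\,dt\Bigr).
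\]
Thus~\eqref{eq:gamma-integral} reads $\gamma_n=\int_0^\infty(4\tau^3)^n\varrho(\tau)\,d\tau$. Lemma~\ref{lem:positive} gives $J>0$ and $M\ge0$, so $\varrho>0$. Its total mass is $\gamma_0=1$.
\end{proof}

\begin{corollary}\label{cor:asymptotics}
As $n\to\infty$,
\[
\gamma_n\sim24\,w_1\,12^n\,n!\,e^{z_1(3n)^{1/3}}.
\]
The law of $4X^3$ is the only measure on $\R$ with moments $\gamma_n$.
\end{corollary}

\begin{proof}
As $s\to\infty$, we have $J(s)\sim w_1e^{z_1s}$ and $M(s)\to0$. The integral in~\eqref{eq:density} is dominated by its upper end, so
\[
\varrho(\tau)\sim24\,w_1\,\tau^2e^{z_1\tau-\tau^3/3}\qquad(\tau\to\infty).
\]
The substitution $x=\tau^3/3$ gives $\gamma_n\sim24\,w_1\,12^n\,n!\;\E\,e^{z_1(3G)^{1/3}}$, where $G$ is a gamma variable of shape $n+1$ and rate one. Now $G^{1/3}-n^{1/3}\to0$ in probability. The bound $n^{1/3}-G^{1/3}\le|n-G|/n^{2/3}$ supplies the uniform integrability needed to replace $G$ by $n$. Finally, $\sum_n\gamma_{2n}^{-1/(2n)}$ diverges, and uniqueness follows from Carleman's criterion.
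\end{proof}

\section{Short patterns and remaining questions}\label{sec:scope}

We can now complete two of the classifications begun in~\cite{BKS2}.

\begin{corollary}
Every pattern of length at most five gives a Stieltjes moment sequence $(N_\pi^m(r+1))_{r\ge0}$ at every admissible overlap.
\end{corollary}

\begin{proof}
By~\cite[Table~1 and Section~10]{BKS2}, the only case not settled there is $(\gamma_n)$. Theorem~\ref{thm:airy} settles it.
\end{proof}

\begin{corollary}
Let $m\ge2$. All shifted grids with $m$ levels give Stieltjes moment sequences if and only if $m=2$.
\end{corollary}

\begin{proof}
Combine~\cite[Theorem~7.1]{BKS2} with Theorem~\ref{thm:grids}.
\end{proof}

Theorem~\ref{thm:grids} is proved by a limiting argument. It does not identify the least $D$ for which~\eqref{eq:example} fails, and its counterexamples may depend on the number of discarded terms. Its counterexamples also have at least one long row, so the case $\bd=(1,\ldots,1)$ with $m\ge4$ is left open. That case counts the standard tableaux of the shifted strips studied by Sun~\cite{Sun}. Finally, we have neither proved nor disproved the overlap-one conjecture~\cite[Conjecture~10.6]{BKS2}.

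\end{document}
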